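\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Deterministic integration times accelerate Hamiltonian Monte Carlo for all smooth log-concave targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Wibisono accelerated ideal Hamiltonian Monte Carlo on Gaussian targets with a deterministic sequence of integration times, and asked whether the same rate can be reached on every smooth strongly log-concave target. So far this was known only for random times.

We give one explicit deterministic sequence that works for all such targets, in every dimension. If the Hessian of the potential lies between $m$ and $L$, the relative entropy is multiplied by at most $\ep$ after a total integration time $O(m^{-1/2}\log(1/\ep))$, which is optimal, and $O((L/m)^{\alpha}\log(1/\ep))$ steps, where $\alpha>0$ is arbitrary. The Chebyshev times of Wang and Wibisono also accelerate, when suitably ordered. Without strong convexity, the entropy decays as the inverse square of the elapsed time.

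The construction is a nonlinear version of the pulsating damping of Ghisi, Gobbino and Haraux.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 65C05, 60J22, 49Q22, 90C25.
\end{abstract}

\section{Introduction}

Let $\mu=e^{-U(x)}\,dx$ be a probability measure on $\re^{d}$, where $U$ is of class $C^{2}$ and
\begin{equation}\label{hp:U}
0\preceq\nabla^{2}U(x)\preceq L\,\mathrm{Id}\qquad\forall x\in\re^{d}.
\end{equation}
A step of length $t$ of \emph{ideal Hamiltonian Monte Carlo} (HMC) starts from a point $x$, draws a fresh standard Gaussian vector $v$, solves
\begin{equation}\label{eqn:Newton}
X''(s)+\nabla U(X(s))=0,\qquad X(0)=x,\quad X'(0)=v,
\end{equation}
and returns $X(t)$. Every step preserves $\mu$.

We want to fix the lengths $t_{1},t_{2},\ldots$ in advance, so that the chain approaches $\mu$ quickly for \emph{all} potentials and \emph{all} initial laws. The main case is $\nabla^{2}U\succeq m\,\mathrm{Id}$ with $m>0$, and then we set $\kappa:=L/m$. There are two costs, the number of steps and the total integration time.

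\paragraph{\textmd{\textit{Motivation and related literature}}}

Chen and Vempala~\cite{CV} proved that a constant length of order $L^{-1/2}$ gives accuracy $\ep$ after $O(\kappa\log(1/\ep))$ steps, and that no constant length gives a relaxation time of smaller order than $\kappa$. The corresponding total time has order $(\sqrt{L}/m)\log(1/\ep)$. Monmarch\'e~\cite{M} obtained entropy estimates of the same order.

Wang and Wibisono~\cite{WW} showed that deterministic lengths built from Chebyshev nodes need only $O(\sqrt{\kappa}\log(1/\ep))$ steps when $U$ is quadratic. They conjectured that these lengths accelerate beyond the quadratic case. In \cite[Section~5]{WW} they posed the open question of whether some scheme of time-varying lengths reaches this rate for general smooth strongly log-concave targets.

Later progress on general targets has relied on \emph{random} lengths. The time scale $m^{-1/2}$ was obtained in $L^{2}$ by Lu and Wang~\cite{LW}. After Lu's work~\cite{Lu} on underdamped Langevin dynamics, it was obtained in relative entropy by Monmarch\'e and Wang~\cite{MW} and by Mitra, Srinivasan, Wang and Wibisono~\cite{MSWW}. The last paper needs only $O(\log(1/\ep))$ steps, and covers merely log-concave targets too. For accelerated discretized samplers see~\cite{BR,O}.

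These results do not provide a sequence of lengths that is good for all targets. In fact we show that a typical frozen sample of such random lengths is bad for some target. To our knowledge, the best guarantee for ideal HMC with deterministic lengths has remained the unaccelerated one of~\cite{CV,M}.

\paragraph{\textmd{\textit{A toy model: Gaussian targets and pulsating damping}}}

Let $d=1$ and $U''\equiv\omega^{2}$. During a step the mean position solves $u''+\omega^{2}u=0$, and each refreshment resets $u'$ to zero. A refreshment is thus an infinitely strong pulse of damping.

Ghisi, Gobbino and Haraux~\cite{GGH} discovered that such pulses beat every constant damping in linear second order equations. A pulse removes the kinetic energy, a quarter of a period without damping turns the remaining energy into kinetic energy, and a second pulse removes that. Several frequencies are treated one after the other, and the highest ones are left to a separate mechanism. We use this idea without linearity, where there are no frequencies and the energy can migrate between time scales.

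\paragraph{\textmd{\textit{Strongly log-concave targets}}}

We answer the question of~\cite{WW} with deterministic lengths, in two ways.
\begin{itemize}
\item Theorem~\ref{thm:main} gives an explicit self-similar sequence, depending only on $m$ and $L$, that contracts the entropy by a fixed factor within total time $m^{-1/2}$. It has $O(\kappa^{\alpha})$ steps, where $\alpha>0$ can be fixed at will, so it does better than the requested $O(\sqrt{\kappa})$.
\item Theorem~\ref{thm:cheb} shows that the Chebyshev lengths themselves, in a suitable order, achieve the conjectured rate.
\end{itemize}
The constants do not depend on the dimension, and no third derivative of $U$ is needed.

\paragraph{\textmd{\textit{General log-concave targets}}}

Under \eqref{hp:U} alone, Theorem~\ref{thm:convex} gives an infinite sequence, depending only on $L$, along which the entropy is $O(S^{-2})$ at total time $S$. This is the rate obtained in~\cite{MSWW} with random lengths.

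\paragraph{\textmd{\textit{What a good sequence must contain}}}

Proposition~\ref{prop:below} shows that the total time in Theorem~\ref{thm:main} has the optimal order. It also shows that every time scale between $L^{-1/2}$ and $m^{-1/2}$ has to be served, so that at least $c\log\kappa$ steps are necessary for large $\kappa$. With random lengths a bounded number of steps is enough.

\paragraph{\textmd{\textit{Perspectives and open problems}}}

The least number of deterministic steps that halves the entropy lies between $c\log\kappa$ and $C\exp(4\sqrt{\log\kappa})$, and we do not know its order. We do not know whether every ordering of the Chebyshev lengths accelerates. Our results concern the exact flow, as does the question of~\cite{WW}, and we do not study numerical integrators. The constants are not optimized.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:statements} contains the statements, Section~\ref{sec:heuristics} the idea behind them, and Section~\ref{sec:proofs} the proofs. Section~\ref{sec:applications} draws a consequence for convex optimization.

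\section{Statements}\label{sec:statements}

We write $W$ for the quadratic Wasserstein distance. The relative entropy of a probability measure $\rho=h\mu$ is
$$E(\rho):=\int h\log h\,d\mu,$$
and $E(\rho):=+\infty$ if $\rho$ has no density. If the chain has law $\rho$, its law after a step of length $t$ is denoted by $\rho P_{t}$.

A \emph{schedule} is a finite sequence $B=(t_{1},\ldots,t_{N})$ of positive numbers. Its \emph{duration} is $|B|:=t_{1}+\cdots+t_{N}$, and we set $\rho P_{B}:=\rho P_{t_{1}}\cdots P_{t_{N}}$. Given $L>0$ and $q\geq16$, we define recursively
\begin{equation}\label{defn:B}
B_{q}(T):=
\begin{cases}
\text{the single step }(T) & \text{if }0<T\leq2/\sqrt{L},\\[0.5ex]
\text{eight consecutive copies of }\bigl(T/q,\,B_{q}(T/q)\bigr) & \text{if }T>2/\sqrt{L}.
\end{cases}
\end{equation}

\subsection{Strongly log-concave targets}

In place of strong convexity we only need Talagrand's inequality
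\begin{equation}\label{hp:T}
\frac{m}{2}\,W^{2}(\rho,\mu)\leq E(\rho)\qquad\text{for every probability measure }\rho.
\end{equation}
It holds whenever $\nabla^{2}U\succeq m\,\mathrm{Id}$ (see~\cite{OV}).

\begin{thm}[Deterministic acceleration]\label{thm:main}
Let $0<m\leq L$, $\kappa:=L/m$ and $q\geq16$. The schedule $B:=B_{q}(1/\sqrt{m})$ has duration at most $1/\sqrt{m}$, and has at most $24\,\kappa^{\alpha}$ steps, where $\alpha:=(\log8)/(2\log q)$.

In every dimension, for every target satisfying \eqref{hp:U} and \eqref{hp:T}, and for every probability measure $\rho$,
$$E(\rho P_{B})\leq\Bigl(1-\frac{1}{4q^{2}}\Bigr)E(\rho).$$
\end{thm}

Let $0<\ep\leq1/2$, and repeat $B$ exactly $\lceil4q^{2}\log(1/\ep)\rceil$ times. The final law $\widetilde\rho$ satisfies
$$\frac{m}{2}\,W^{2}(\widetilde\rho,\mu)\leq E(\widetilde\rho)\leq\ep E(\rho).$$
For fixed $q$ the total time is $O(m^{-1/2}\log(1/\ep))$ and the number of steps is $O(\kappa^{\alpha}\log(1/\ep))$. Here $\alpha=3/8$ when $q=16$, and $\alpha\to0$ as $q\to+\infty$. If only the number of steps matters, the choice $\log q=\max\{\log16,\sqrt{\log\kappa}\}$ reduces it to $O(\exp(4\sqrt{\log\kappa})\log(1/\ep))$.

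We recall that for an $m$-strongly convex $U$ with minimizer $x_{*}$, the usual initial law $N(x_{*},\mathrm{Id}/L)$ has entropy at most $(d/2)\log\kappa$.

Next we consider the Chebyshev lengths
\begin{equation}\label{defn:cheb}
\eta_{k}:=\frac{c}{\sqrt{r_{k}}},\qquad
r_{k}:=\frac{L+m}{2}-\frac{L-m}{2}\cos\frac{(k-1/2)\pi}{N},\qquad k=1,\ldots,N.
\end{equation}
We allow any $c\in[1,8/5]$. This includes the value $\pi/(2\sqrt{2})$ of~\cite{WW}, and the value $\pi/2$ that corresponds to a quarter of a period.

\begin{thm}[Chebyshev lengths]\label{thm:cheb}
Let $0<m\leq L$, $\kappa:=L/m$, $N\geq1$ and $c\in[1,8/5]$. The lengths \eqref{defn:cheb} can be ordered into a schedule $B$ with the following property. In every dimension, for every target satisfying \eqref{hp:U} and \eqref{hp:T}, and for every $\rho$,
$$E(\rho P_{B})\leq\Bigl(1-\frac{1}{5120}\Bigr)^{\lfloor N/(256\sqrt{\kappa})\rfloor}E(\rho).$$
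\end{thm}

\subsection{General log-concave targets}

\begin{thm}[Inverse square decay]\label{thm:convex}
There is a universal constant $C$ such that, for every $L>0$, there is an explicit sequence $t_{k}\geq1/(8\sqrt{L})$ with the following property. In every dimension, for every target satisfying \eqref{hp:U}, and for every $\rho$ with finite second moment,
$$E(\rho P_{t_{1}}\cdots P_{t_{N}})\leq C\,\frac{W^{2}(\rho,\mu)+E(\rho)/L}{(t_{1}+\cdots+t_{N})^{2}}\qquad\forall N\geq1.$$
\end{thm}

\subsection{Estimates from below}

\begin{prop}[Necessary features of a schedule]\label{prop:below}
There are universal constants $c_{0},C_{0}>0$ with the following property. Let $L\geq4m>0$, let $B=(t_{1},\ldots,t_{N})$ be a schedule, and consider the targets on $\re$ with $m\leq U''\leq L$.
\begin{enumerate}
\item[(1)] For one of these targets, and for some $\rho$ with $0<E(\rho)<+\infty$,
$$E(\rho P_{B})\geq\exp\bigl(-C_{0}\sqrt{m}\,|B|\bigr)E(\rho).$$
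\item[(2)] If $E(\rho P_{B})\leq E(\rho)/2$ for all these targets and all $\rho$, then
\begin{equation}\label{th:scales}
\sum_{k=1}^{N}\min\Bigl\{(\omega t_{k})^{2},\frac{1}{\omega t_{k}}\Bigr\}\geq c_{0}\qquad\forall\omega\in\bigl[\sqrt{m},\sqrt{L}/2\bigr].
\end{equation}
In particular $N\geq(c_{0}/3)\log(\kappa/4)$.
\end{enumerate}
\end{prop}

Suppose that the $t_{k}$ are drawn independently and uniformly from $[0,1/\sqrt{m}]$. For $\omega=\sqrt{L}/2$ the sum in \eqref{th:scales} has expectation $O(N\kappa^{-1/2}\log\kappa)$. Hence, if $N$ is much smaller than $\sqrt{\kappa}/\log\kappa$, most samples fail to halve the entropy for some target. This is why Theorem~\ref{thm:main} cannot be obtained by freezing typical random lengths.

\section{Heuristics}\label{sec:heuristics}

The entropy of the position plays the role of the potential energy. The entropy of the velocity, given the position, plays the role of the kinetic energy. The flow conserves their sum, and a refreshment deletes the second one.

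The first task is to replace the spectral decomposition used in~\cite{GGH}. We take the gap between $E$ and its Moreau--Yosida envelope,
\begin{equation}\label{defn:D}
D_{T}(\rho):=\sup_{\nu}\Bigl\{E(\rho)-E(\nu)-\frac{W^{2}(\rho,\nu)}{8T^{2}}\Bigr\}.
\end{equation}
If $\mu$ is Gaussian and $\rho$ is a translate of $\mu$, a mode of frequency $\omega$ contributes the fraction $4\omega^{2}T^{2}/(1+4\omega^{2}T^{2})$ of its energy to $D_{T}$. So $D_{T}$ is the energy stored at time scales below $T$.

Now perform one step of length $t$. It may dissipate almost nothing, because the system may be almost at rest when the pulse arrives. By convexity, however, the slow components are pushed downhill during the whole step, and only fast oscillations of comparable energy can hold them back. If $\sigma$ is the final law and $\ell$ is the entropy lost, this reads
\begin{equation}\label{heur}
D_{qt}(\sigma)\leq4D_{t}(\sigma)+(3+4q^{2})\,\ell.
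\end{equation}
Either the step dissipates, or about a quarter of the energy below scale $qt$ is found below scale $t$. In the second case a schedule designed for scale $t$ can attack it, provided that it starts immediately. As in~\cite{GGH}, the conservative waiting phase prepares whatever the first pulse misses for the pulses that follow.

The factor $4$ in \eqref{heur} would be fatal if it accumulated from one scale to the next. We compensate for it by repeating the pair ``wait, then run the finer schedule'' eight times. The crucial point is that $4$ does not depend on $q$. For large $q$ the repetitions cost little time, and there are few scales.

The recursion stops at scale $L^{-1/2}$. There a different mechanism applies: one step dissipates a fixed fraction of what the Langevin diffusion dissipates in time of order $t^{2}$.

The resulting pattern resembles a multigrid cycle, and also the fractal step sizes for gradient descent of~\cite{AGZ,AP}.

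\section{Proofs}\label{sec:proofs}

We assume \eqref{hp:U} throughout. Since $\mu$ is log-concave, it has moments of every order. Let $\gamma$ be the standard Gaussian measure, and let $(X_{s},V_{s})(x,v)$ be the flow of \eqref{eqn:Newton}. This flow is of class $C^{1}$, its derivatives in $(x,v)$ are bounded for bounded $s$, and it preserves $\mu\otimes\gamma$. Moreover $X_{-s}(x,v)=X_{s}(x,-v)$. Therefore the operator
$$P_{t}h(x):=\int h(X_{t}(x,v))\,d\gamma(v)$$
is self-adjoint on $L^{2}(\mu)$, and $(h\mu)P_{t}=(P_{t}h)\mu$. By Jensen's inequality no step increases $E$.

Let $\G$ be the set of probability measures $h\mu$ such that $h$ is positive and of class $C^{1}$, and $h$, $1/h$, $\nabla h$ are bounded. This set contains $\mu$ and is preserved by every $P_{t}$.

It is enough to prove the three theorems for $\rho\in\G$. Indeed, let $E(\rho)<+\infty$. By truncating the density above and below, mollifying and normalizing, we find $\rho_{j}\in\G$ with $\rho_{j}\to\rho$ in total variation and $E(\rho_{j})\to E(\rho)$. If $\rho$ has finite second moment, we can also have $W(\rho_{j},\rho)\to0$. Then $\rho_{j}P_{B}\to\rho P_{B}$ in total variation, and the estimates pass to the limit because $E$ is lower semicontinuous.

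For $\rho\in\G$ we define $D_{T}(\rho)$ by \eqref{defn:D}, with the supremum over $\nu\in\G$. It is nondecreasing in $T$, and $0\leq D_{T}(\rho)\leq E(\rho)$.

\subsection{One step of arbitrary length}

We start from a second order inequality for the Wasserstein distance. It is not new: the computation is due to Lu~\cite{Lu}, and closely related statements are in~\cite{MSWW,LL}. We include a proof of the form we need.

\begin{lemma}[Virial inequalities]\label{lemma:virial}
Let $\rho,\nu\in\G$, and set $\rho_{s}:=\rho P_{s}$ and $K(s):=E(\rho)-E(\rho_{s})$. Then for $0\leq r\leq t$
\begin{align}
W(\rho_{r},\rho_{t})&\leq\int_{r}^{t}\sqrt{2K(s)}\,ds,\label{th:speed}\\
t\bigl(E(\rho)-E(\nu)\bigr)&\leq3\int_{0}^{t}K(s)\,ds+W(\rho_{t},\nu)\sqrt{2K(t)},\label{th:virial1}\\
W^{2}(\rho_{t},\nu)&\leq W^{2}(\rho,\nu)+t^{2}\Bigl(3\max_{[0,t]}K-E(\rho)+E(\nu)\Bigr).\label{th:virial2}
\end{align}
\end{lemma}

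\begin{proof}
Let $\rho=h\mu$ and $h_{s}:=P_{s}h$, for $s\in\re$. We use the same letter for a measure and for its Lebesgue density.

\emph{Moments of the velocity.} Starting from $\rho\otimes\gamma$, the law of $(X_{s},V_{s})$ has density $g(s,x,v):=h(X_{-s}(x,v))$ with respect to $\mu\otimes\gamma$. The law of $V_{s}$ given $X_{s}=x$ is $g(s,x,\cdot)\gamma/h_{s}(x)$. Call $u(s,x)$ its mean, $\Sigma(s,x)\succ0$ its covariance, and $k(s,x)$ its entropy relative to $\gamma$.

The functions $h_{s}$, $u$, $\Sigma$ are of class $C^{1}$ in $(s,x)$. For bounded $s$ they are bounded together with their $x$-derivatives, and their $s$-derivatives are $O(1+|x|)$. Also $k$ is bounded and $K$ is continuous. The flow conserves the entropy relative to $\mu\otimes\gamma$, so the chain rule for entropy gives $K(s)=\int k\,d\rho_{s}$.

Gaussians minimize the entropy relative to $\gamma$ for given mean and covariance, and therefore
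$$2k\geq|u|^{2}+\tr\Sigma-d-\log\det\Sigma.$$
For every symmetric matrix $H\succ0$ we have $\tr(\Sigma H)\geq d+\log\det(\Sigma H)$. It follows that
\begin{equation}\label{est:matrix}
|u|^{2}+\tr\bigl(\Sigma(\mathrm{Id}-H)\bigr)\leq2k-\log\det H.
\end{equation}
The choice $H=\mathrm{Id}$ gives
\begin{equation}\label{est:u}
\int|u|^{2}\,d\rho_{s}\leq2K(s).
\end{equation}

Set $a:=\partial_{s}u+(u\cdot\nabla)u$. The first two moments of the Liouville equation are
$$\partial_{s}\rho_{s}+\dive(\rho_{s}u)=0,\qquad\rho_{s}a=-\dive(\rho_{s}\Sigma)-\rho_{s}\nabla U.$$
By the first equation, the flow $Y_{s,r}$ of the bounded Lipschitz field $u$ carries $\rho_{s}$ to $\rho_{r}$. Together with \eqref{est:u}, this proves \eqref{th:speed}.

\emph{An upper barrier.} Fix $s$. We use the theorems of Brenier and McCann \cite[Theorems~2.12 and~4.8]{V}. The optimal map from $\rho_{s}$ to $\nu$ is the gradient of a convex function $\psi$, which is finite on $\re^{d}$ because $\rho_{s}>0$. The density $H$ of the absolutely continuous part of the distributional Hessian $D^{2}\psi$ satisfies $\rho_{s}=\nu(\nabla\psi)\det H$ almost everywhere. If $\nu=\tilde h\mu$, this means that
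\begin{equation}\label{eqn:MA}
\log\det H=\log h_{s}-\log\tilde h(\nabla\psi)+U(\nabla\psi)-U,
\end{equation}
and in particular $\log\det H\in L^{1}(\rho_{s})$.

Let $b(x):=x-\nabla\psi(x)$ and $w(r):=W^{2}(\rho_{r},\nu)/2$. Then
$$w(r)\leq w_{s}(r):=\frac12\int|Y_{s,r}-\nabla\psi|^{2}\,d\rho_{s},$$
with equality at $r=s$. The function $w_{s}$ is of class $C^{2}$, and
$$w_{s}'(s)=\int\langle b,u\rangle\,d\rho_{s},\qquad w_{s}''(s)=\int\bigl(|u|^{2}+\langle b,a\rangle\bigr)\,d\rho_{s}.$$

Let $\chi_{R}$ be smooth compactly supported cutoffs with $0\leq\chi_{R}\leq1$, $\chi_{R}\to1$ and $|\nabla\chi_{R}|\leq1/R$. Since $\Sigma\succ0$ and $D^{2}\psi\succeq H\,dx$, an integration by parts gives
$$-\int\chi_{R}\langle b,\dive(\rho_{s}\Sigma)\rangle\,dx\leq\int\chi_{R}\tr\bigl(\Sigma(\mathrm{Id}-H)\bigr)\,d\rho_{s}+O(1/R).$$
We apply \eqref{est:matrix} on the right and let $R\to+\infty$. Dominated convergence applies on the left because $b\in L^{2}(\rho_{s})$ and $|\dive(\rho_{s}\Sigma)|\leq C(1+|x|)\rho_{s}$. We obtain
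$$w_{s}''(s)\leq2K(s)-\int\bigl(\log\det H+\langle b,\nabla U\rangle\bigr)\,d\rho_{s}.$$
By convexity $U(\nabla\psi)-U+\langle b,\nabla U\rangle\geq0$, so \eqref{eqn:MA} yields
$$w_{s}''(s)\leq2K(s)-E(\rho_{s})+E(\nu)=3K(s)-E(\rho)+E(\nu)=:G(s).$$

\emph{Conclusion.} Consider the continuous function
$$z(r):=w(r)-\int_{0}^{r}(r-s)G(s)\,ds.$$
At every point it is touched from above by a $C^{2}$ function whose second derivative at that point is nonpositive. Hence $z$ is concave, and $p(s):=w_{s}'(s)-\int_{0}^{s}G$ is a supergradient of $z$ at $s$.

Since $u(0,\cdot)=0$, we have $p(0)=0$. Therefore $z(t)\leq z(0)$, which gives \eqref{th:virial2}, and $p(t)\leq0$. The last inequality gives \eqref{th:virial1}, because $w_{t}'(t)\geq-W(\rho_{t},\nu)\sqrt{2K(t)}$ by \eqref{est:u}.
\end{proof}

With random lengths, a time average of $K$ like the one in \eqref{th:virial1} is the expected dissipation. With a deterministic length only $K(t)$ is dissipated. The next lemma shows that the rest can be recovered from the \emph{final} state.

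\begin{lemma}[Dissipation, or energy at a finer scale]\label{lemma:long}
Let $\rho\in\G$ and $t>0$. Set $\sigma:=\rho P_{t}$ and $\ell:=E(\rho)-E(\sigma)$. Then
\begin{align}
D_{T}(\sigma)&\leq4D_{t}(\sigma)+\Bigl(3+\frac{4T^{2}}{t^{2}}\Bigr)\ell\qquad\forall T>0,\label{th:long}\\
W^{2}(\sigma,\mu)&\leq W^{2}(\rho,\mu)+t^{2}\bigl(4D_{t}(\sigma)+4\ell-E(\rho)\bigr).\label{th:long-W}
\end{align}
\end{lemma}

\begin{proof}
Let $K_{*}=K(s)$ be the maximum of $K$ in $[0,t]$. By \eqref{th:speed} we have $W^{2}(\sigma,\rho_{s})\leq2t^{2}K_{*}$. Using $\rho_{s}$ as a competitor in $D_{t}(\sigma)$ we find $D_{t}(\sigma)\geq K_{*}-\ell-K_{*}/4$, that is,
$$3K_{*}\leq4D_{t}(\sigma)+4\ell.$$
Now \eqref{th:long-W} follows from \eqref{th:virial2} with $\nu=\mu$. Moreover, \eqref{th:virial1} gives for every $\nu\in\G$
$$E(\sigma)-E(\nu)\leq4D_{t}(\sigma)+3\ell+\frac{W(\sigma,\nu)\sqrt{2\ell}}{t}.$$
The last term is at most $W^{2}(\sigma,\nu)/(8T^{2})+4T^{2}\ell/t^{2}$, and this proves \eqref{th:long}.
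\end{proof}

We also need to know that the energy below scale $T$ cannot escape to much larger scales within time $T$.

\begin{lemma}[Persistence]\label{lemma:persist}
Let $\rho\in\G$, and let $B$ be a schedule with $|B|\leq T$. Let $\rho(s)$ be the law of the position at time $s\in[0,|B|]$, and let $M$ be the maximum of $E(\rho)-E(\rho(s))$. Then $3M\leq4D_{T}(\rho)$, and
\begin{equation}\label{th:persist}
D_{\sqrt{2}T}(\rho P_{B})\geq\frac23D_{T}(\rho)-\bigl(E(\rho)-E(\rho P_{B})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Every step starts with entropy at most $E(\rho)$, so its function $K$ is bounded by $M$. By \eqref{th:speed} and the triangle inequality, $W^{2}(\rho,\rho(s))\leq2T^{2}M$ for every $s$. Using as a competitor the law $\rho(s)$ that attains $M$, we find $D_{T}(\rho)\geq3M/4$.

Let $\sigma:=\rho P_{B}$ and $\nu\in\G$. Then $W^{2}(\sigma,\nu)\leq2W^{2}(\rho,\nu)+4T^{2}M$, and hence
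$$D_{\sqrt{2}T}(\sigma)\geq E(\sigma)-E(\nu)-\frac{W^{2}(\rho,\nu)}{8T^{2}}-\frac{M}{4}.$$
We take the supremum over $\nu$ and use $M/4\leq D_{T}(\rho)/3$.
\end{proof}

\subsection{One short step}

The proof of the next lemma combines a gradient estimate in the spirit of~\cite{M} with differentiation along an auxiliary diffusion, as in the flow interchange method of~\cite{MMS}.

\begin{lemma}[Dissipation at the finest scale]\label{lemma:short}
If $0<t\leq2/\sqrt{L}$ and $\rho\in\G$, then
$$D_{t}(\rho)\leq110\,\bigl(E(\rho)-E(\rho P_{t})\bigr).$$
\end{lemma}

\begin{proof}
Let $\omega:=\sqrt{L/2}$ and $\delta:=\omega t\cot(\omega t)$. Since $\omega t\leq\sqrt{2}<\pi/2$, we have $\delta\in[1/5,1]$.

\emph{Jacobians.} By \eqref{hp:U} we can write $\nabla^{2}U(X_{s})=\omega^{2}(\mathrm{Id}+R(s))$ with $\|R(s)\|\leq1$. For $\lambda\in[0,\delta/t]$, the matrix $J(s):=\partial_{x}X_{s}-\lambda\,\partial_{v}X_{s}$ solves
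$$J''+\omega^{2}J=-\omega^{2}RJ,\qquad J(0)=\mathrm{Id},\quad J'(0)=-\lambda\,\mathrm{Id}.$$
The function $y(s):=\cos(\omega s)-(\lambda/\omega)\sin(\omega s)$ is nonnegative in $[0,t]$, so Duhamel's formula gives
$$\|J(s)\|\leq y(s)+\omega\int_{0}^{s}\sin(\omega(s-r))\,\|J(r)\|\,dr.$$
The kernel is nonnegative, and $1-\lambda s$ solves the corresponding equation. Therefore $\|J(t)\|\leq1-\lambda t$.

\emph{Fisher information.} For $\sigma=f\mu\in\G$ set
$$I(\sigma):=\int\frac{|\nabla f|^{2}}{f}\,d\mu,\qquad\ell(\sigma):=E(\sigma)-E(\sigma P_{t}).$$
The case $\lambda=0$ shows that
\begin{equation}\label{est:grad}
|\nabla P_{t}\varphi|\leq P_{t}|\nabla\varphi|
\end{equation}
for every bounded $C^{1}$ function $\varphi$ with bounded gradient. In the case $\lambda=\delta/t$, a Gaussian integration by parts gives
$$\nabla P_{t}f=\int J(t)^{\top}\nabla f(X_{t})\,d\gamma+\frac{\delta}{t}\int v\,f(X_{t})\,d\gamma.$$
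The last integral equals $-(P_{t}f)\,u(t,\cdot)$, where $u$ is the mean velocity of Lemma~\ref{lemma:virial} for the initial law $\sigma$. Thus
$$|\nabla P_{t}f|\leq(1-\delta)P_{t}|\nabla f|+\frac{\delta}{t}(P_{t}f)\,|u|.$$
We divide by $\sqrt{P_{t}f}$ and take norms in $L^{2}(\mu)$. From \eqref{est:u} and the inequality $(P_{t}|\nabla f|)^{2}\leq P_{t}f\cdot P_{t}(|\nabla f|^{2}/f)$ we obtain
\begin{equation}\label{est:Fisher}
\sqrt{I(\sigma P_{t})}\leq(1-\delta)\sqrt{I(\sigma)}+\frac{\delta}{t}\sqrt{2\ell(\sigma)}.
\end{equation}

\emph{Comparison with the Langevin diffusion.} Let $\rho=h\mu$, $\mathcal{L}:=\Delta-\nabla U\cdot\nabla$, $f_{r}:=e^{r\mathcal{L}}h$ and $\sigma_{r}:=f_{r}\mu$. We use the following standard facts, valid for convex $U$ (see \cite[Chapter~3]{BGL} and \cite[Theorem~4.0.4 and Section~11.2]{AGS}). The semigroup preserves upper, lower and Lipschitz bounds, and $\sigma_{r}\in\G$. The map $r\mapsto f_{r}\in L^{2}(\mu)$ is continuous for $r\geq0$ and of class $C^{1}$ for $r>0$. Finally,
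\begin{equation}\label{est:EVI}
\frac{d}{dr}E(\sigma_{r})=-I(\sigma_{r}),\qquad E(\sigma_{r})\leq E(\nu)+\frac{W^{2}(\rho,\nu)}{2r}\qquad\forall r>0,\ \forall\nu\in\G.
\end{equation}

Set $\varphi_{r}:=\log P_{t}f_{r}$. Since $P_{t}$ is self-adjoint,
$$-\frac{d}{dr}E(\sigma_{r}P_{t})=\int\langle\nabla P_{t}\varphi_{r},\nabla f_{r}\rangle\,d\mu\leq\sqrt{I(\sigma_{r})\,I(\sigma_{r}P_{t})}.$$
Here we used the Cauchy--Schwarz inequality and the bound
$$\int|\nabla P_{t}\varphi_{r}|^{2}f_{r}\,d\mu\leq\int|\nabla\varphi_{r}|^{2}P_{t}f_{r}\,d\mu=I(\sigma_{r}P_{t}),$$
which follows from \eqref{est:grad}. With \eqref{est:Fisher} we deduce that
$$\frac{d}{dr}\ell(\sigma_{r})\leq-\delta I(\sigma_{r})+\frac{\delta}{t}\sqrt{2\ell(\sigma_{r})I(\sigma_{r})}\leq-\frac{\delta}{2}I(\sigma_{r})+\frac{\delta}{t^{2}}\,\ell(\sigma_{r}).$$
We multiply by $e^{-\delta r/t^{2}}$ and integrate over $(0,4t^{2})$. Since $\ell\geq0$,
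$$E(\rho)-E(\sigma_{4t^{2}})=\int_{0}^{4t^{2}}I(\sigma_{r})\,dr\leq\frac{2e^{4\delta}}{\delta}\,\ell(\rho)\leq110\,\ell(\rho).$$
By \eqref{est:EVI} with $r=4t^{2}$, the left-hand side is at least $D_{t}(\rho)$.
\end{proof}

\subsection{Blocks of steps}

For the Chebyshev lengths we need a flexible version of \eqref{defn:B}. Given $q\geq16$, we define \emph{$q$-blocks of scale $T$} by two rules.
\begin{itemize}
\item If $0<T\leq2/\sqrt{L}$, the single step $(T)$ is a $q$-block of scale $T$.
\item If $B_{1},\ldots,B_{8}$ are $q$-blocks of scales $T_{1},\ldots,T_{8}$, and
$$T/q\leq t_{i}\leq T_{i}\leq T/16\qquad(i=1,\ldots,8),$$
then $(t_{1},B_{1},\ldots,t_{8},B_{8})$ is a $q$-block of scale $T$.
\end{itemize}
By induction, a $q$-block of scale $T$ has duration at most $T$. The schedule $B_{q}(T)$ is a $q$-block of scale $T$.

\begin{lemma}[A block dissipates the energy below its scale]\label{lemma:block}
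Let $B$ be a $q$-block of scale $T$, let $\rho\in\G$, and let $\Lambda:=E(\rho)-E(\rho P_{B})$. Then
\begin{equation}\label{th:block}
D_{T}(\rho)\leq3q^{2}\Lambda.
\end{equation}
If $B=B_{16}(T)$, then in addition
\begin{equation}\label{th:block-W}
W^{2}(\rho P_{B},\mu)\leq W^{2}(\rho,\mu)+440\,T^{2}\Lambda-\frac{T^{2}}{32}E(\rho P_{B}).
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on the number of steps.

\emph{A single step.} Estimate \eqref{th:block} follows from Lemma~\ref{lemma:short}. Lemmas~\ref{lemma:persist} and~\ref{lemma:short} give $3\max_{[0,T]}K\leq4D_{T}(\rho)\leq440\Lambda$. Hence \eqref{th:block-W} follows from \eqref{th:virial2} with $\nu=\mu$.

\emph{A composite block.} Let $B=(t_{1},B_{1},\ldots,t_{8},B_{8})$. Set $\rho^{0}:=\rho$ and
$$\sigma^{i}:=\rho^{i-1}P_{t_{i}},\qquad\rho^{i}:=\sigma^{i}P_{B_{i}},$$
$$\ell_{i}:=E(\rho^{i-1})-E(\sigma^{i}),\qquad\Lambda_{i}:=E(\sigma^{i})-E(\rho^{i}).$$
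These losses are nonnegative and add up to $\Lambda$. The induction hypothesis gives
\begin{equation}\label{est:ind}
D_{t_{i}}(\sigma^{i})\leq D_{T_{i}}(\sigma^{i})\leq3q^{2}\Lambda_{i}.
\end{equation}
Since $T/t_{i}\leq q$, from \eqref{th:long} we obtain
$$D_{\sqrt{2}T}(\sigma^{i})\leq12q^{2}\Lambda_{i}+(3+8q^{2})\ell_{i}\leq12q^{2}(\Lambda_{i}+\ell_{i}).$$
On the other hand, we can apply \eqref{th:persist} to the part of $B$ that leads from $\rho$ to $\sigma^{i}$. This gives
$$D_{\sqrt{2}T}(\sigma^{i})\geq\frac23D_{T}(\rho)-\Lambda.$$
Summing over the eight indices we find $\frac{16}{3}D_{T}(\rho)-8\Lambda\leq12q^{2}\Lambda$. Therefore
$$D_{T}(\rho)\leq\Bigl(\frac94q^{2}+\frac32\Bigr)\Lambda\leq3q^{2}\Lambda,$$
which is \eqref{th:block}.

If $B=B_{16}(T)$, then $t_{i}=T_{i}=T/16$. We combine \eqref{th:long-W}, \eqref{est:ind} with $q=16$, and \eqref{th:block-W} for $B_{i}$. The result is
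$$W^{2}(\rho^{i},\mu)-W^{2}(\rho^{i-1},\mu)\leq\frac{T^{2}}{256}\bigl(3072\,\Lambda_{i}+4\ell_{i}-E(\rho^{i-1})+440\,\Lambda_{i}\bigr).$$
Since $E(\rho^{i-1})\geq E(\rho P_{B})$, summing over $i$ proves \eqref{th:block-W}.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

Choosing $\nu=\mu$ in \eqref{defn:D} and using \eqref{hp:T}, we find
\begin{equation}\label{est:top}
D_{T}(\rho)\geq\Bigl(1-\frac{1}{4mT^{2}}\Bigr)E(\rho).
\end{equation}
For $T=1/\sqrt{m}$ the factor is $3/4$, so \eqref{th:block} gives $\Lambda\geq E(\rho)/(4q^{2})$. We already know that $|B|\leq T$.

The depth $n$ of the recursion \eqref{defn:B} is at most $1+\log_{q}\sqrt{\kappa}$. The number of steps at depth $n$ satisfies $N_{0}=1$ and $N_{n}=8(N_{n-1}+1)$. Hence $N_{n}=(15\cdot8^{n}-8)/7\leq3\cdot8^{n}\leq24\,\kappa^{\alpha}$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:cheb}}

We build many disjoint $32$-blocks out of the Chebyshev lengths. Write
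$$r_{k}=m+(L-m)\sin^{2}\phi_{k},\qquad\phi_{k}:=\frac{(k-1/2)\pi}{2N}.$$
Let $n\geq1$ be the largest integer with $16^{n-1}\leq\max\{1,0.4\sqrt{\kappa}\}$, and let $S_{j}:=2\cdot16^{j}/\sqrt{L}$. Then $S_{n}\geq0.8/\sqrt{m}$ and $16^{n+1}\leq256\sqrt{\kappa}$.

For $0\leq j\leq n-1$ consider the disjoint sets
$$A_{j}:=\bigl\{k:\ 0.8\cdot16^{-j}\leq\sin\phi_{k}\leq0.9\cdot16^{-j}\bigr\}.$$
The condition describes an interval of angles in $(0,\pi/2)$ of length at least $0.1\cdot16^{-j}$. Since $0.2/\pi>1/16$, the set $A_{j}$ has at least $\lfloor16^{-j-1}N\rfloor$ elements.

For $k\in A_{j}$ we have
$$0.64\cdot16^{-2j}L\leq r_{k}\leq16^{-2j}L.$$
The lower bound follows from $r_{k}\geq L\sin^{2}\phi_{k}$. The upper bound is clear for $j=0$, and for $j\geq1$ it follows from $m\leq0.16\cdot16^{-2j}L$. Since $c\in[1,8/5]$, we conclude that $\eta_{k}\in[S_{j}/2,S_{j}]$.

Take sixteen lengths with indices in $A_{0}$ and arrange them in eight pairs, the smaller one first in each pair. They form a $32$-block of scale $S_{1}$. For $1\leq j\leq n-1$, eight lengths with indices in $A_{j}$ and eight $32$-blocks of scale $S_{j}$ form a $32$-block of scale $S_{j+1}$.

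A block of scale $S_{n}$ built in this way uses at most $2\cdot8^{n-j}\leq16^{n-j}$ indices of $A_{j}$. Therefore we can build $\lfloor N/16^{n+1}\rfloor\geq\lfloor N/(256\sqrt{\kappa})\rfloor$ disjoint ones. We run them first, and then the unused lengths, which cannot increase the entropy. By \eqref{th:block} and \eqref{est:top}, each block removes at least the fraction $0.6/(3\cdot32^{2})=1/5120$ of the current entropy.\qed

\subsubsection*{Proof of Theorem~\ref{thm:convex}}

Let $\beta:=(1+1/14080)^{1/2}$ and $T_{j}:=\beta^{j}/\sqrt{L}$. The sequence $(t_{k})$ is the concatenation of $B_{16}(T_{0}),B_{16}(T_{1}),\ldots$, and by \eqref{defn:B} all its terms are at least $1/(8\sqrt{L})$.

Let $\rho^{j}$ be the law after the first $j$ blocks. Since $440\,T_{j+1}^{2}=(440+1/32)T_{j}^{2}$, estimate \eqref{th:block-W} says that
$$W^{2}(\rho^{j},\mu)+440\,T_{j}^{2}E(\rho^{j})$$
is nonincreasing in $j$. Hence $T_{j}^{2}E(\rho^{j})\leq W^{2}(\rho,\mu)+E(\rho)/L$.

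If the $N$-th step belongs to $B_{16}(T_{j})$, the entropy after it is at most $E(\rho^{j})$, and $t_{1}+\cdots+t_{N}\leq T_{j}\beta/(\beta-1)$. This proves the theorem with $C=\beta^{2}/(\beta-1)^{2}$.\qed

\subsection{Estimates from below}

Given a schedule $B=(t_{1},\ldots,t_{N})$ and a point $x_{0}$, consider the iteration in which the velocity is reset to zero,
\begin{equation}\label{defn:descent}
x_{k}:=X_{t_{k}}(x_{k-1},0).
\end{equation}

\begin{lemma}[Zero temperature limit]\label{lemma:zero}
Let $m\,\mathrm{Id}\preceq\nabla^{2}U\preceq L\,\mathrm{Id}$ with $m>0$, and let $x_{*}$ be the minimizer of $U$. Let $\mu_{\ep}$ be the target whose potential is $U(\sqrt{\ep}\,y)/\ep$ plus a constant, which has the same Hessian bounds. Let $\rho_{\ep}:=N(x_{0}/\sqrt{\ep},\mathrm{Id})$. Then, with $E$ and $P_{B}$ referring to $\mu_{\ep}$, as $\ep\to0^{+}$ we have
$$\ep E(\rho_{\ep})\to U(x_{0})-U(x_{*}),\qquad\ep W^{2}(\rho_{\ep},\mu_{\ep})\to|x_{0}-x_{*}|^{2},$$
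$$\liminf\ep E(\rho_{\ep}P_{B})\geq U(x_{N})-U(x_{*}).$$
\end{lemma}

\begin{proof}
We pass to the variable $x=\sqrt{\ep}\,y$, which preserves entropies and multiplies $W^{2}$ by $\ep$. The target becomes proportional to $e^{-U/\ep}$, and the initial law becomes $N(x_{0},\ep\,\mathrm{Id})$. The motion is \eqref{eqn:Newton}, with velocities drawn from $N(0,\ep\,\mathrm{Id})$. The first two limits follow from Laplace's method.

By continuity of the flow, the final law $\sigma_{\ep}$ tends weakly to the Dirac mass at $x_{N}$. For every ball $O$ centered at $x_{N}$, the entropy is at least that of the partition $\{O,O^{c}\}$, and hence
$$E(\sigma_{\ep})\geq-\sigma_{\ep}(O)\log\mu_{\ep}(O)-\log2.$$
By Laplace's method again, $\liminf\ep E(\sigma_{\ep})\geq\inf_{O}U-U(x_{*})$. We conclude by shrinking $O$.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:below}}

\emph{Statement (1).} Let $\mu=N(0,\omega^{-2})$ and $\rho=N(1,\omega^{-2})$. A step of length $t$ preserves the variance and multiplies the mean by $\cos(\omega t)$. Hence
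$$E(\rho P_{B})/E(\rho)=\prod_{k=1}^{N}\cos^{2}(\omega t_{k}).$$
The function $y\mapsto-\int_{1}^{2}\log\cos^{2}(sy)\,ds$ is bounded in $(0,+\infty)$ and is $O(y^{2})$ near zero. So it is at most $C_{0}y$ for some $C_{0}$. The average of the logarithm of the product over $\omega\in[\sqrt{m},2\sqrt{m}]$ is therefore at least $-C_{0}\sqrt{m}\,|B|$, and we choose $\omega$ accordingly.

\emph{Statement (2).} We tune the amplitude of an anharmonic oscillator so that it is almost resonant with all the long steps. Fix a smooth even function $U_{0}$ with $U_{0}(0)=0$ and $1\leq U_{0}''\leq4$, such that $U_{0}''=4$ near the origin and $U_{0}''=1$ near infinity.

Let $z$ solve $z''+U_{0}'(z)=0$, starting at rest with $U_{0}(z(0))=e>0$. Let $\tau(e)$ be half of its period, and let $\Psi_{s}(e):=U_{0}(z(s))$. Both are independent of the sign of $z(0)$.

The function $\tau$ is smooth, equals $\pi/2$ for small $e$, and tends to $\pi$ as $e\to+\infty$. Hence there is an interval $[e_{1},e_{2}]$, with $0<e_{1}<e_{2}<2e_{1}$, in which $|(1/\tau)'|\geq c_{1}>0$.

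The function $\Psi_{s}$ is continuous, and $\Psi_{s}(e)=e$ when $s/\tau(e)$ is an integer. Since $|U_{0}'|^{2}\leq8U_{0}$, conservation of energy gives
$$e-4s^{2}e\leq\Psi_{s}(e)\leq e.$$

Set $\theta(s):=\min\{s^{2},1/s\}$ and $C_{1}:=\max\{4e_{2},1/c_{1}\}$. We claim that, if the interval $[e,e+C_{1}\theta(s)]$ is contained in $[e_{1},e_{2}]$, then $\Psi_{s}$ takes the value $e$ in it. Since $\Psi_{s}(e)\leq e$, it is enough to find a point of the interval where $\Psi_{s}\geq e$. If $s\leq1$, the right endpoint is such a point. If $s\geq1$, then $s/\tau$ varies by at least $1$ in the interval, and we take a point where it is an integer.

Let $c_{0}:=(e_{2}-e_{1})/C_{1}$, and suppose that \eqref{th:scales} fails for some $\omega$. The potential $U(x):=U_{0}(\omega x)$ satisfies $m\leq U''\leq L$, and along \eqref{defn:descent} we have $U(x_{k})=\Psi_{\omega t_{k}}(U(x_{k-1}))$. Applying the claim backwards from $k=N$ to $k=1$, we find $x_{0}$ such that $U(x_{N})=e_{1}$ and $U(x_{0})\leq e_{2}<2e_{1}$. But our assumption and Lemma~\ref{lemma:zero} give $U(x_{N})\leq U(x_{0})/2$, a contradiction.

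Finally, $\int_{0}^{+\infty}\theta(\omega t)\,d\omega/\omega=3/2$ for every $t>0$. Integrating \eqref{th:scales} against $d\omega/\omega$ gives $3N/2\geq(c_{0}/2)\log(\kappa/4)$.\qed

\section{Application to convex optimization}\label{sec:applications}

The iteration \eqref{defn:descent} is known as Hamiltonian descent. It is the equation
$$x''+2\delta(t)x'+\nabla U(x)=0$$
with $\delta$ a train of infinitely strong pulses, and so it is the direct nonlinear counterpart of~\cite{GGH}. For general convex $U$, accelerated rates were obtained by Fu and Wibisono~\cite{FW} with random times, and by Wang et al.~\cite{WSF} with deterministic times and averages of the trajectory. Our schedules need neither randomness nor averaging.

\begin{thm}[Hamiltonian descent]
Let $U\in C^{2}(\re^{d})$ satisfy \eqref{hp:U} and have a minimizer $x_{*}$, and let $x_{k}$ be defined by \eqref{defn:descent}.
\begin{enumerate}
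\item[(1)] If $\nabla^{2}U\succeq m\,\mathrm{Id}$ with $m>0$, then at the end of the schedule $B_{q}(1/\sqrt{m})$
$$U(x_{N})-U(x_{*})\leq\Bigl(1-\frac{1}{4q^{2}}\Bigr)\bigl(U(x_{0})-U(x_{*})\bigr).$$
\item[(2)] With the sequence and the constant of Theorem~\ref{thm:convex},
$$U(x_{N})-U(x_{*})\leq\frac{2C\,|x_{0}-x_{*}|^{2}}{(t_{1}+\cdots+t_{N})^{2}}\qquad\forall N\geq1.$$
\end{enumerate}
\end{thm}

\begin{proof}
For strongly convex $U$, both estimates follow from Theorems~\ref{thm:main} and~\ref{thm:convex} through Lemma~\ref{lemma:zero}. In the second one we also use $U(x_{0})-U(x_{*})\leq L|x_{0}-x_{*}|^{2}/2$.

For a general convex $U$, we apply (2) to $(1-\eta)U+\eta L|x-x_{*}|^{2}/2$ and let $\eta\to0^{+}$. For fixed $N$, the point $x_{N}$ depends continuously on $\eta$.
\end{proof}

\end{document}
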